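\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Counterexamples in the critical dimension]
{Counterexamples to Gursky's theorems on $Q$-curvature in every even dimension above four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed four-manifold with positive Yamabe invariant, Gursky proved that the total $Q$-curvature is at most that of the sphere. If it is also positive, then the Paneitz operator is nonnegative and the first Betti number vanishes. We show that all three statements fail in every even dimension $n\ge6$, even when all GJMS operators of order less than $n$ are strictly positive. The basic examples are product metrics on $\Sp^{n-4}\times\Sp^4$. Their total $Q$-curvature can be four times that of the sphere, and the first spherical harmonics of $\Sp^4$ produce eigenvalues of the critical GJMS operator below that of the constants. Connected sums realize every real value of the total $Q$-curvature, with arbitrarily many negative eigenvalues.
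\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold of even dimension $n\ge4$. For $1\le k\le n/2$, let $P_{2k,g}$ be the GJMS operator \cite{GJMS} with leading term $(-\Delta_g)^k$. For $k<n/2$, we put $Q^{(2k)}_g=\frac2{n-2k}P_{2k,g}1$ and
\[
Y_{2k}(M,[g])=\inf_{u\not\equiv0}\ \|u\|_{L^{2n/(n-2k)}}^{-2}\int_MuP_{2k,g}u\,dv_g .
\]
This invariant is positive exactly when $P_{2k,g}$ is strictly positive. The critical operator $P_{n,g}$ annihilates constants. Branson's curvature $Q_g=Q^{(n)}_g$ \cite{Branson} satisfies
\begin{equation}\label{eq:law}
e^{nw}Q_{e^{2w}g}=Q_g+P_{n,g}w
\end{equation}
and equals $(n-1)!$ on the unit sphere. Its normalized integral
\[
\kappa(M,[g])=\frac1{(n-1)!\,|\Sp^n|}\int_MQ_g\,dv_g
\]
is a conformal invariant.

The minimization theorem of Chang and Yang \cite{CY} for $n=4$, and the convergence theorem of Brendle \cite{Brendle} for all even $n$, produce a metric of constant $Q$-curvature provided that
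\begin{equation}\label{eq:CYB}
\kappa<1,\qquad P_{n,g}\ge0,\qquad \ker P_{n,g}=\R.
\end{equation}
Without these conditions one needs min-max methods \cite{DM,Ndiaye}. It is therefore important to know which geometric assumptions imply \eqref{eq:CYB}.

For $n=4$ the answer is due to Gursky \cite{Gursky98,Gursky99}. If $Y_2(M,[g])>0$, then
\begin{gather}
\kappa\le1,\ \text{with equality only for the conformally round sphere},\label{eq:G1}\\
\kappa>0\quad\Longrightarrow\quad P_{n,g}\ge0\ \text{ and }\ \ker P_{n,g}=\R,\label{eq:G2}\\
\kappa>0\quad\Longrightarrow\quad b_1(M)=0.\label{eq:G3}
\end{gather}
The corresponding positivity theory for the Paneitz operator in dimensions $n\ge5$ was developed in \cite{GM,GHL,Li}.

In high dimensions, the assumption $Y_2>0$ is known to be too weak. The product of $\Sp^6$ with a closed hyperbolic four-manifold is locally conformally flat and has positive scalar curvature, while $\kappa=\chi/2$ can be arbitrarily large. However, this metric has $Q^{(4)}=0$, so that $Y_4\le0$. The natural replacement for Gursky's hypothesis is
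\begin{equation}\label{eq:H}
Y_{2k}(M,[g])>0\qquad\text{for all }1\le k<n/2.
\end{equation}
This is the critical case of the hypothesis on lower-order invariants used by Case and Gover \cite[Conjecture~4.4]{CG}. The problem is then whether \eqref{eq:H} implies \eqref{eq:G1}--\eqref{eq:G3} for $n\ge6$. As far as we know, it has been open in each of these dimensions.

There is evidence for a positive answer. All three statements hold for positive Einstein metrics, by the factorization of $P_n$ \cite{Gover} and the theorems of Bishop and Myers. The bound \eqref{eq:G1} holds for locally conformally flat six-manifolds \cite{Gursky94}. The second variation of $\kappa$ at the round sphere is negative modulo conformal changes and diffeomorphisms \cite{Matsumoto,MO}. In the other direction, Gong, Li, and Wei \cite{GLW} recently disproved the strong maximum principle for $P_6$ in dimension seven. They observed that, on a product of a small and a large round sphere, a first harmonic of the large factor can have a lower eigenvalue than the constants. Their paper concerns $n>2k$ and does not treat \eqref{eq:G1}--\eqref{eq:G3}.

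We carry their mechanism to the critical dimension, and show that the answer is negative for all three statements and all even $n\ge6$.

\begin{theorem}\label{thm:main}
Let $n\ge6$ be even and let $\kappa_0\in[1,4]$. There is a smooth metric $\gamma$ on $\Sp^{n-4}$ such that the product
\[
(M,g)=(\Sp^{n-4},\gamma)\times\Sp^4
\]
with the unit sphere has the following properties.
\begin{enumerate}
\item[(i)] $P_{2k,g}$ is strictly positive for every $1\le k<n/2$.
\item[(ii)] $\kappa(M,[g])=\kappa_0$, and some conformal metric has $Q>0$ everywhere.
\item[(iii)] If $\kappa_0\ge2$, then $P_{n,g}$ has at least five negative eigenvalues.
\end{enumerate}
\end{theorem}

Thus both the inequality and the rigidity in \eqref{eq:G1} fail, and so does \eqref{eq:G2}. No weaker bound survives either.

\begin{theorem}\label{thm:sums}
Let $n\ge6$ be even, let $\kappa_0\in\R$, and let $\nu\in\mathbb N$. There is a closed connected $(M^n,g)$ satisfying \eqref{eq:H} such that $\kappa(M,[g])=\kappa_0$, $b_1(M)\ge\nu$, and $P_{n,g}$ has at least $\nu$ negative eigenvalues.
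\end{theorem}

In dimension six, round factors suffice and the curvature conditions hold pointwise. Here $\Sp^j(r)$ is the sphere of sectional curvature $r$.

\begin{theorem}\label{thm:six}
For $r\in\{1/30,1/10\}$, the product $\Sp^2(1)\times\Sp^4(r)$ satisfies \eqref{eq:H} and
\[
\Ric>0,\qquad Q^{(4)}>0,\qquad Q^{(6)}>0,\qquad\kappa>1.
\]
For $r=1/30$ the operator $P_6$ has a negative eigenvalue. For $r=1/10$ it is nonnegative and $\ker P_6=\R$.
\end{theorem}

In the critical dimension the constants have eigenvalue zero, so the mechanism of \cite{GLW} takes the following form.

\begin{lemma}\label{lem:mechanism}
Let $(M^n,g)=(\Sigma,\gamma)\times\Sp^4$. Suppose that $\int_Mf\psi\,P_{n,g}(f\psi)\,dv_g<0$ for some $f\in C^\infty(\Sigma)$ and some first spherical harmonic $\psi$ on $\Sp^4$. Then $P_{n,g}$ has at least five negative eigenvalues.
\end{lemma}

\begin{proof}
With $f$ fixed, the integral is an $SO(5)$-invariant quadratic form on the irreducible five-dimensional space of first harmonics. Hence it is negative definite, and the min-max principle applies.
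\end{proof}

The main difficulty is to control the $n/2-1$ lower-order operators at once. We choose $\gamma$ so that, before a small smoothing, $g$ is conformal on a dense open set to $\Sp^{n-6}\times N^6$. Here $N$ is the six-dimensional AdS--Schwarzschild manifold \cite{HP}. Every GJMS operator then becomes a polynomial in the Laplacian of $N$, and the whole problem reduces to three integrals that are independent of $n$.

\begin{remark}
Several ingredients come from earlier work. The ambient metric of such a product is due to Gover and Leitner \cite{GL}, and the factorization of its GJMS operators is due to Case and Malchiodi \cite{CM}. The compactification is the collapsing sphere product of Leitner \cite{Leitner}. The energy decompositions in Section~4 are modeled on those of Case and Chang \cite{CC} for fractional GJMS operators.
\end{remark}

\begin{remark}
We do not decide whether \eqref{eq:H} implies \eqref{eq:G1} for metrics on the manifold $\Sp^n$ itself. For $n\ge8$ we do not claim that a single conformal metric makes all the curvatures $Q^{(2k)}$ positive.
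\end{remark}

\section{The product family and its operators}

Fix an even $n\ge6$. For $x\in[2,4]$ set
\[
z_*=x^{-1/2},\qquad m=x^{3/2}(1+x),\qquad\beta=\frac{4\pi\sqrt x}{5x+3},\qquad h(z)=1+z^2-mz^5.
\]
Then $h>0$ on $[0,z_*)$, $h(z_*)=0$, and $\beta=4\pi/|h'(z_*)|$. Choose a smooth $\eta\colon\R\to[0,1]$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Put $h_0=h$, and
\[
h_\varepsilon(z)=1+z^2-m\,\eta(z/\varepsilon)z^5\qquad(0<\varepsilon\le1/4).
\]
Write $\Sp^{n-4}=\{(\xi,\zeta)\in\R^{n-5}\times\mathbb C:|\xi|^2+|\zeta|^2=1\}$, and let $z=z_*|\xi|$ and $t=\frac\beta{2\pi}\arg\zeta$. On $M=\Sp^{n-4}\times\Sp^4$ define
\begin{equation}\label{eq:metric}
g_{x,\varepsilon}=\left(\frac{dz^2}{h_\varepsilon}+h_\varepsilon\,dt^2+z^2g_{\Sp^{n-6}}\right)\oplus g_{\Sp^4}.
\end{equation}
When $n=6$, the sphere $\Sp^0$ consists of two points and has volume $2$. Its harmonics are the constant and the sign function, of degrees $0$ and $1$.

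The choice of $\beta$ makes \eqref{eq:metric} smooth at $\zeta=0$. Near $\xi=0$ we have
\[
\frac{dz^2}{h_\varepsilon}+z^2g_{\Sp^{n-6}}=z_*^2|d\xi|^2+z_*^4\,\frac{1-h_\varepsilon}{z^2h_\varepsilon}\,(\xi\cdot d\xi)^2.
\]
So $g_{x,\varepsilon}$ is smooth for $\varepsilon>0$, while $g_{x,0}$ is smooth on $\{z>0\}$. In a fixed finite atlas,
\begin{equation}\label{eq:bounds}
|\partial^jg_{x,\varepsilon}|\le C_j(1+z^{5-j}),
\end{equation}
uniformly in $x$ and $\varepsilon$. For $\varepsilon>0$ the first factor has curvature $-1$ near $z=0$. Hence $g_{x,\varepsilon}$ is conformally flat on an open set.

Let $D=\{0\le z\le z_*\}$ be the closed disc with metric $h^{-1}dz^2+h\,dt^2$, whose center is $z=z_*$ and whose boundary is $z=0$. Let $N$ be the interior of $\overline N=D\times\Sp^4$. The AdS--Schwarzschild metric
\[
g_+=z^{-2}\left(h^{-1}dz^2+h\,dt^2+g_{\Sp^4}\right)
\]
is complete on $N$ and satisfies $\Ric_{g_+}=-5g_+$. On $\{z>0\}=\Sp^{n-6}\times N$,
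\[
g_{x,0}=z^2\widehat g,\qquad\widehat g=g_{\Sp^{n-6}}\oplus g_+.
\]
We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the $L^2$ pairing and norm of $dv_{g_+}=z^{-6}dz\,dt\,dv_{\Sp^4}$. Let
\[
L=-\Delta_{g_+}=-z^6\partial_z(z^{-4}h\,\partial_z)-z^2h^{-1}\partial_t^2-z^2\Delta_{\Sp^4},
\qquad\theta(s)=s(5-s).
\]
If $-\Delta_{\Sp^4}\psi=\lambda\psi$, then
\begin{equation}\label{eq:powers}
L(z^s\psi)=\left[\theta(s)z^s+\bigl(s(3-s)+\lambda\bigr)z^{s+2}+ms^2z^{s+5}\right]\psi.
\end{equation}
All powers of $L$ are essentially self-adjoint on $C_c^\infty(N)$ \cite{Chernoff}. Since $Lz^{5/2}\ge\frac{25}4z^{5/2}$, we have
\begin{equation}\label{eq:gap}
L\ge\tfrac{25}4\quad\text{on }L^2(N).
\end{equation}

For an integer $s\ge0$, let $\cO_s=z^sC^\infty(\overline N)$. Let $\cE_s\subset\cO_s$ consist of the functions $z^sv$ for which $v$ is a smooth function of $z^2$ and the boundary variables near $z=0$. The formula for $L$ gives
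\begin{equation}\label{eq:mapping}
L\cO_s\subset\cO_s,\qquad(L-\theta(s))\cE_s\subset\cE_{s+2}+\cO_{s+5}.
\end{equation}
In particular, $\cO_3$ lies in the domain of every power of $L$. Green's formula gives
\begin{equation}\label{eq:green}
\ip{LU}V=\ip U{LV}\qquad\text{if }U\in\cO_a,\ V\in\cO_b,\ a+b\ge6,
\end{equation}
because the boundary term at $z=\delta$ is $O(\delta^{a+b-5})$. Finally, define polynomials $p$ and $p_1$ by
\begin{equation}\label{eq:p}
p(X)=\prod_{i=1}^{n/2-1}\bigl(X-\theta(2i)\bigr)=p(0)+Xp_1(X),
\qquad p(0)=3\,(n-2)!!\,(n-7)!!>0,
\end{equation}
where $(-1)!!=1$.

The next lemma is the form of the Case--Malchiodi factorization that we need.

\begin{lemma}\label{lem:factor}
Let $1\le k\le n/2$, let $\phi$ be a harmonic of degree $\ell$ on $\Sp^{n-6}$, and let $s=\frac n2-k+\ell$. For $U\in C^\infty(N)$,
\[
P_{2k,\widehat g}(\phi U)=\phi\prod_{i=0}^{k-1}\bigl(L-\theta(s+2i)\bigr)U.
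\]
Moreover, $Q_{\widehat g}=-5p(0)$.
\end{lemma}

\begin{proof}
The metric $d\sigma^2+\sigma^2g_{\Sp^{n-6}}-d\tau^2+\tau^2g_+$ is Ricci-flat. It is an ambient metric for $\widehat g$, with null cone $\sigma=\tau$. By \cite{GJMS}, $P_{2k,\widehat g}u$ is the value at $\sigma=\tau=1$ of $(-\widetilde\Delta)^k\widetilde u$, where $\widetilde u$ is any extension of $u$ that is homogeneous of degree $k-n/2$. Take $\widetilde u=(\sigma^\ell\phi)\,\tau^{-s}U$. The factor $\sigma^\ell\phi$ is harmonic on $\R^{n-5}$, and
\[
-\widetilde\Delta(\tau^{-s}U)=(\partial_\tau^2+6\tau^{-1}\partial_\tau+\tau^{-2}L)(\tau^{-s}U)=\tau^{-s-2}(L-\theta(s))U.
\]
Iteration proves the first formula. By \cite{FH}, $Q_{\widehat g}$ is the value of $-(-\widetilde\Delta)^{n/2}\log\tau$ at $\tau=1$. Since $-\widetilde\Delta\log\tau=5\tau^{-2}$, the second formula follows.
\end{proof}

For $\varepsilon>0$ let $B^k_{x,\varepsilon}(u,v)=\int_MvP_{2k}u\,dv$, computed for $g_{x,\varepsilon}$. We now pass to $\varepsilon=0$.

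\begin{lemma}\label{lem:forms}
Let $1\le k\le n/2$. The family $B^k_{x,\varepsilon}$ extends to a norm-continuous family of bounded symmetric forms on $H^k(M)$, for $(x,\varepsilon)\in[2,4]\times[0,1/4]$. There are $c,C>0$ such that
\begin{equation}\label{eq:garding}
B^k_{x,0}(u,u)\ge c\|u\|_{H^k}^2-C\|u\|_{L^2}^2.
\end{equation}
Let $\phi,\ell,s$ be as in Lemma~\ref{lem:factor}, with $\|\phi\|_{L^2}=1$. If $U\in\cE_s$, then $u=z^{k-n/2}\phi U$ is smooth on $M$, and
\begin{equation}\label{eq:energy}
B^k_{x,0}(u,u)=\Bigl\langle U,\prod_{i=0}^{k-1}\bigl(L-\theta(s+2i)\bigr)U\Bigr\rangle,
\qquad\|u\|_{L^2(g_{x,0})}=\|z^kU\|.
\end{equation}
\end{lemma}

\begin{proof}
The operator $P_{2k}$ is natural and homogeneous. Using a partition of unity, we can therefore write its bilinear form as a finite sum of integrals
\[
\int F\,\partial^{j_1}g\cdots\partial^{j_q}g\,\partial^au\,\partial^bv,
\qquad j_1+\dots+j_q+a+b\le2k,
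\]
where $j_i\ge1$ and $F$ is a fixed smooth function of the point and of the coefficients of $g$. If one factor has order greater than $k$, the others have total order less than $k$. Repeated integration by parts thus reduces every order to at most $k$.

The volume element near $z=0$ is comparable to $z^{n-6}dz$. For $1\le j\le n/2$ we have $(j-5)(n+1)/j<n-5$. By \eqref{eq:bounds} and dominated convergence, $\partial^jg_{x,\varepsilon}$ depends continuously on $(x,\varepsilon)$ in $L^{(n+1)/j}$. The metric itself depends continuously on $(x,\varepsilon)$ in $C^0$.

For $a<k$, the map $u\mapsto\partial^au$ is compact from $H^k$ to $L^\rho$ whenever $\frac1\rho>\frac12-\frac{k-a}n$. If $q\ge1$, then
\[
\frac{j_1+\dots+j_q}{n+1}+\Bigl(\frac12-\frac{k-a}n\Bigr)+\Bigl(\frac12-\frac{k-b}n\Bigr)<1,
\]
so H\"older's inequality applies. If $q=0$, the Cauchy--Schwarz inequality suffices. This proves continuity, and shows that all terms are compact except those with $a=b=k$. The latter have continuous coefficients and the principal symbol of $(-\Delta)^k$. G\aa rding's inequality gives \eqref{eq:garding}.

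Now let $u$ be smooth. Each term of $P_{2k}u$ contains at most $n-1$ derivatives of the metric in total; for $k=n/2$ this uses $P_n1=0$. By \eqref{eq:bounds}, $|P_{2k}u|\le Cz^{6-n}$ uniformly in $\varepsilon$, and this bound is integrable. Hence $B^k_{x,0}(u,u)=\int_{z>0}uP_{2k}u\,dv$ for the metric $g_{x,0}$. Conformal covariance and Lemma~\ref{lem:factor} give \eqref{eq:energy}.
\end{proof}

\section{Total curvature and the negative mode}

\begin{proposition}\label{prop:total}
For $x\in[2,4]$,
\[
\lim_{\varepsilon\to0}\kappa(M,[g_{x,\varepsilon}])=\frac{2x^2(x-1)}{5x+3}.
\]
\end{proposition}

\begin{proof}
Let $J$ be the scalar curvature divided by $2(n-1)$. Recall from \cite{Branson} that
\[
Q=(-\Delta)^{n/2-1}J+Q',
\]
where each term of $Q'$ is at least quadratic in the curvature and its derivatives. No factor in $Q'$ contains more than $n-2$ derivatives of the metric. So \eqref{eq:bounds} gives $|Q'|\le C(1+z^{7-n})$, uniformly in $\varepsilon$. For $\varepsilon>0$ the integrals of $Q$ and $Q'$ agree. By dominated convergence,
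\begin{equation}\label{eq:limit}
\lim_{\varepsilon\to0}\int_MQ_{g_{x,\varepsilon}}dv_{g_{x,\varepsilon}}
=\lim_{\delta\to0}\int_{z>\delta}\bigl(Q-(-\Delta)^{n/2-1}J\bigr)\,dv,
\end{equation}
where the right side refers to $g_{x,0}$. Both integrals on the right are Laurent polynomials in $\delta$, as we shall see. It suffices to find their constant terms. Put $\Omega=\beta\,|\Sp^{n-6}|\,|\Sp^4|$.

We have $L\log z=5+3z^2$. Hence \eqref{eq:law} and Lemma~\ref{lem:factor} give
\[
z^nQ=-5p(0)+p(L)(5+3z^2)=3p(L)z^2.
\]
Let $F=p_1(L)z^2$. Then
\[
\frac1\Omega\int_{z>\delta}Q\,dv=p(0)(\delta^{-3}-z_*^{-3})+3\delta^{-4}h(\delta)F'(\delta).
\]
By \eqref{eq:powers}, $F$ is a polynomial of the form $c_2z^2+c_4z^4+O(z^6)$. So the last term has no constant part, and the constant term of the integral is $-\Omega\,p(0)z_*^{-3}$.

Next, Lemma~\ref{lem:factor} with $k=1$ and \eqref{eq:powers} give
\[
J=4-\frac n2+\frac{n-2}2mz^3.
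\]
On functions of $z$, the Laplacian of $g_{x,0}$ is $z^{6-n}\partial_z(z^{n-6}h\,\partial_z)$. It sends $z^s$ to $s(s+n-7)z^{s-2}+O(z^s)$. Therefore $G=(-\Delta)^{n/2-2}J$ is a Laurent polynomial with lowest term
\[
(-1)^{n/2}\,\frac{n-2}2\,m\prod_{i=0}^{n/2-3}(3-2i)(n-4-2i)\;z^{7-n}.
\]
It follows that
\[
\frac1\Omega\int_{z>\delta}(-\Delta)^{n/2-1}J\,dv=\delta^{n-6}h(\delta)G'(\delta)
\longrightarrow-\frac32(n-2)!!\,(n-7)!!\,m=-\frac m2p(0).
\]

Thus \eqref{eq:limit} equals
\[
\Omega\,p(0)\Bigl(\frac m2-z_*^{-3}\Bigr)=\frac12\Omega\,p(0)\,x^{3/2}(x-1).
\]
Since $|\Sp^n|=8\pi^3|\Sp^{n-6}|/[(n-1)(n-3)(n-5)]$, we have $(n-1)!\,|\Sp^n|=\frac{8\pi^3}3p(0)|\Sp^{n-6}|$. Substituting $|\Sp^4|=8\pi^2/3$ and the value of $\beta$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:negative}
Let $x\in[3,4]$ and let $\psi$ be a nonzero first harmonic on $\Sp^4$. There is $f\in C^\infty(\Sp^{n-4})$ such that $B^{n/2}_{x,0}(f\psi,f\psi)<0$.
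\end{proposition}

\begin{proof}
Normalize $\|\psi\|_{L^2}=1$. By \eqref{eq:powers} with $\lambda=4$,
\[
U_0=\bigl(1-\tfrac23z^2+z^4\bigr)\psi
\qquad\text{satisfies}\qquad
W_0:=LU_0=m\bigl(16z^9-\tfrac83z^7\bigr)\psi.
\]
Therefore
\begin{equation}\label{eq:int1}
\begin{aligned}
\ip{U_0}{W_0}&=\beta m\int_0^{z_*}\bigl(1-\tfrac23z^2+z^4\bigr)\bigl(16z^3-\tfrac83z\bigr)\,dz\\
&=-\frac{2\beta m}{9x^4}\,(6x^3-20x^2+10x-9)<0.
\end{aligned}
\end{equation}
Indeed, the cubic equals $3$ at $x=3$ and is increasing for $x\ge3$.

Let $V\in C_c^\infty(N)$, and put $U=U_0+V\in\cE_0$ and $W=LU\in\cO_7$. By \eqref{eq:p} and \eqref{eq:green},
\[
\ip U{Lp(L)U}=p(0)\bigl(\ip{U_0}{W_0}+2\ip V{W_0}+\ip V{LV}\bigr)+\ip W{p_1(L)W}.
\]
By essential self-adjointness, we may let $V$ converge to $-L^{-1}W_0$ in the graph norm of $L^{n/2}$. After projecting onto $\psi$, we may assume that $V$ is $\psi$ times a function on $D$. Then $W\to0$ in the graph norm of $L^{n/2-1}$, and the right side tends to
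\[
p(0)\bigl(\ip{U_0}{W_0}-\ip{W_0}{L^{-1}W_0}\bigr)<0.
\]
For $V$ close to the limit, the function $U=f\psi$ has negative energy by \eqref{eq:energy}.
\end{proof}

\section{Positivity below the critical order and proof of Theorem \ref{thm:main}}

Fix $x\in[2,4]$. The factors in \eqref{eq:energy} are positive on $L^2(N)$, but $\cE_1$ and $\cE_2$ are not contained in $L^2(N)$. We begin with these two spaces. Put
\[
\Box=-\Delta_D,\qquad\Lambda=-\Delta_{\Sp^4},
\]
and let $d\bar v=dz\,dt\,dv_{\Sp^4}$ be the volume element of $\overline N=D\times\Sp^4$.

\begin{lemma}\label{lem:E2}
Let $R$ be a monic polynomial whose roots are real and less than $6$. For $U\in\cE_2$,
\[
\ip U{(L-6)R(L)U}\ge2R(6)\|zU\|^2.
\]
\end{lemma}

\begin{proof}
Write $R(X)=R(6)+(X-6)R_1(X)$. Then $R_1\ge0$ on $[6,\infty)$. By \eqref{eq:mapping}, $W=(L-6)U$ lies in $\cO_4$. So \eqref{eq:green} and \eqref{eq:gap} give
\[
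\ip U{(L-6)R(L)U}=R(6)\ip UW+\ip W{R_1(L)W}\ge R(6)\ip UW.
\]
The operator $L-6$ is the conformal Laplacian of $g_+$. With $U=z^2v$, conformal covariance and \eqref{eq:powers} give $z^{-4}W=(\Box+\Lambda+2+4mz^3)v$. Since $\partial_zv=0$ on the boundary,
\[
\ip UW=\int_{\overline N}\bigl(|\nabla v|^2+(2+4mz^3)v^2\bigr)d\bar v\ge2\|zU\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:E1}
Let $R$ be a monic polynomial whose roots are real and less than $4$. There is $c>0$ such that, for $U\in\cE_1$,
\[
\ip U{(L-4)(L-6)R(L)U}\ge c\|z^2U\|^2.
\]
\end{lemma}

\begin{proof}
Put $E(U)=\ip U{(L-4)(L-6)U}$ and write $R(X)=R(4)+(X-4)R_1(X)$. By \eqref{eq:mapping}, $W=(L-4)U\in\cO_3$ and $(L-6)W\in\cO_5$. By \eqref{eq:green} and \eqref{eq:gap}, the left side equals
\[
R(4)E(U)+\ip W{(L-6)R_1(L)W}\ge R(4)E(U).
\]
So it suffices to prove that $E(U)\ge c\|z^2U\|^2$.

The operator $(L-4)(L-6)$ is the Paneitz operator of $g_+$. In dimension six, the Paneitz operator is $\Delta^2-\operatorname{div}\bigl((4Jg-4A)\nabla\bigr)+Q^{(4)}$, where $A$ is the Schouten tensor. The disc $D$ has curvature $-1+10mz^3$. Hence, on $D\times\Sp^4$, the tensor $4Jg-4A$ has eigenvalue $6$ along $D$ and $2+10mz^3$ along $\Sp^4$. Computing the zeroth-order term from \eqref{eq:powers}, we obtain
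\[
z^{-5}(L-4)(L-6)(zv)=\bigl[(\Box+\Lambda)^2+6\Box+(2+10mz^3)\Lambda+q\bigr]v,
\qquad q=12mz(3mz^5-1).
\]
Let $U=zv$. Then $\partial_zv=\partial_z\Box v=0$ on the boundary, and $\|z^2U\|^2=\int v^2d\bar v$. Expand $v$ in harmonics on $\Sp^4$. The terms containing $\Lambda$ contribute nonnegatively, so we only need to show that
\begin{equation}\label{eq:disc}
\int_D\bigl((\Box f)^2+6|\nabla f|^2+qf^2\bigr)\ge c\int_Df^2
\end{equation}
for smooth $f$ on $D$ that are even in $z$ near the boundary. The $t$-average of $f$ and the remainder are orthogonal for both sides, and we treat them separately.

Suppose first that $f$ has zero $t$-average. Since $h\le1+1/x$,
\[
\int_Df\Box f\ge\int_Dh^{-1}(\partial_tf)^2\ge\frac{(2\pi/\beta)^2}{1+1/x}\int_Df^2
=\frac{(5x+3)^2}{4(x+1)}\int_Df^2\ge6x\int_Df^2.
\]
Thus $\int(\Box f)^2\ge36x^2\int f^2$. Also $q\ge-12mz_*=-12x(x+1)\ge-18x^2$, and \eqref{eq:disc} follows.

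Suppose next that $f=f(z)$. Then \eqref{eq:disc} is the inequality $E(U)\ge c\|z^2U\|^2$ for $U=zf(z)$. Set $T=L-4$, so that $T\ge9/4$ on $L^2(N)$. By \eqref{eq:powers},
\[
U_0=z-z^3\qquad\text{satisfies}\qquad W_0:=TU_0=m(z^6-9z^8).
\]
For $2\le x\le4$,
\begin{equation}\label{eq:int2}
\ip{U_0}{W_0}=\beta|\Sp^4|\,m\int_0^{z_*}(z-z^3)(1-9z^2)\,dz
=\frac{\beta|\Sp^4|\,m}{2x^3}\,(x^2-5x+3)<0.
\end{equation}
Write $U=bU_0+V$ with $b=f(0)$ and $V\in\cE_3$. Since $(T-2)V\in\cO_5$, formula \eqref{eq:green} gives
\[
E(U)=b^2\bigl(\|W_0\|^2-2\ip{U_0}{W_0}\bigr)+2b\ip V{(T-2)W_0}+\ip V{T(T-2)V}.
\]
Completing the square with $Z=V+bT^{-1}W_0$ yields
\[
E(U)=\ip Z{T(T-2)Z}+2b^2\ip{W_0}{T^{-1}W_0}-2b^2\ip{U_0}{W_0}\ge c\,(\|Z\|^2+b^2).
\]
Finally, $\|z^2U\|\le\|Z\|+|b|\bigl(\|z^2U_0\|+\|T^{-1}W_0\|\bigr)$, and $z^2U_0\in L^2(N)$. This proves \eqref{eq:disc}.
\end{proof}

Call a function on $M$ \emph{radial} if it depends only on $z$. Equivalently, it is invariant under the group $O(n-5)\times SO(2)\times SO(5)$, which preserves every $g_{x,\varepsilon}$.

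\begin{proposition}\label{prop:positive}
For $1\le k<n/2$, the form $B^k_{x,0}$ is coercive on $H^k(M)$. The form $B^{n/2}_{x,0}$ is coercive on the radial functions in $H^{n/2}(M)$ modulo constants.
\end{proposition}

\begin{proof}
Let $k<n/2$. Finite sums of the functions $u=z^{k-n/2}\phi U$ in Lemma~\ref{lem:forms} are dense in $C^\infty(M)$. Orthogonal harmonics $\phi$ give functions that are orthogonal both in $L^2$ and for $B^k_{x,0}$. By \eqref{eq:garding} and \eqref{eq:energy}, it suffices to prove
\[
\Bigl\langle U,\prod_{i=0}^{k-1}\bigl(L-\theta(s+2i)\bigr)U\Bigr\rangle\ge c\|z^kU\|^2
\qquad(U\in\cE_s),
\]
with $c>0$ independent of $s=\frac n2-k+\ell\ge1$. Note that $z\le1$.

If $s\ge3$, then $U$ lies in the domain of every power of $L$. Since $\theta\le6$ on the integers, \eqref{eq:gap} bounds the left side below by $4^{-k}\|U\|^2$. If $s=2$, the first factor is $L-6$ and the other roots are at most $4$, so Lemma~\ref{lem:E2} applies. If $s=1$, then $k=n/2-1\ge2$. The first two factors are $L-4$ and $L-6$, and the other roots are at most $0$, so Lemma~\ref{lem:E1} applies.

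Now let $k=n/2$ and let $u$ be smooth and radial. The form annihilates constants, so we may replace $u$ by $U=u-u|_{z=0}\in\cE_2$. The polynomial $Xp(X)$ is $X-6$ times a polynomial with roots less than $6$. Lemma~\ref{lem:E2} gives $B^{n/2}_{x,0}(u,u)\ge c\|U\|^2_{L^2(M)}$, and \eqref{eq:garding} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The function $2x^2(x-1)/(5x+3)$ is strictly increasing on $[2,4]$. At $x=2,3,4$ it takes the values $8/13$, $2$, and $96/23$. So it equals $\kappa_0$ at a unique $x_0\in(2,4)$, and $x_0\ge3$ if $\kappa_0\ge2$.

By Lemma~\ref{lem:forms}, the conclusions of Proposition~\ref{prop:positive} hold for $B^k_{x,\varepsilon}$ whenever $(x,\varepsilon)$ is near $(x_0,0)$. If $\kappa_0\ge2$, the same is true of Proposition~\ref{prop:negative}. For fixed $\varepsilon>0$, the invariant $\kappa(M,[g_{x,\varepsilon}])$ is continuous in $x$. By Proposition~\ref{prop:total} and the intermediate value theorem, it equals $\kappa_0$ for some $(x,\varepsilon)$ in this neighborhood with $\varepsilon>0$. Let $g=g_{x,\varepsilon}$. Then (i) holds, and (iii) follows from Lemma~\ref{lem:mechanism}.

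The curvature $Q_g$ is radial and has positive mean value $\overline Q$. The radial functions in $\ker P_{n,g}$ are constant. The Fredholm alternative on radial functions therefore gives a smooth $w$ with $P_{n,g}w=\overline Q-Q_g$. By \eqref{eq:law}, the metric $e^{2w}g$ has $Q=\overline Qe^{-nw}>0$. This proves (ii).
\end{proof}

\section{Connected sums and round products}

Let $\operatorname{ind}(M,[g])$ be the number of negative eigenvalues of $P_{n,g}$. It is a conformal invariant, because the quadratic form of $P_{n,g}$ is one. The next lemma is a standard long-neck construction.

\begin{lemma}\label{lem:sum}
Suppose that $(M_i^n,g_i)$, $i=1,2$, satisfy \eqref{eq:H} and are conformally flat on some open set. Then $M_1\#M_2$ has a metric with the same two properties and with
\[
\kappa=\kappa(M_1,[g_1])+\kappa(M_2,[g_2])-1,
\qquad\operatorname{ind}\ge\operatorname{ind}(M_1,[g_1])+\operatorname{ind}(M_2,[g_2]).
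\]
\end{lemma}

\begin{proof}
We may assume that $g_i$ is Euclidean near a point $o_i$. Let $\varrho$ be a smooth positive function on $M_i\setminus\{o_i\}$ that equals the distance to $o_i$ near that point. Then $\widetilde g_i=\varrho^{-2}g_i$ has a cylindrical end. Let $2k<n$ and $u\in C_c^\infty(M_i\setminus\{o_i\})$. Conformal covariance, \eqref{eq:H}, and Hardy's inequalities give
\[
\int uP_{2k,\widetilde g_i}u\,dv_{\widetilde g_i}\ge c\|\varrho^{k-n/2}u\|^2_{H^k(g_i)}\ge c'\|u\|^2_{H^k(\widetilde g_i)}.
\]

Truncate the two ends and join them in a neck of length $\tau$. Choose cutoffs with $\chi_1^2+\chi_2^2=1$ whose derivatives are supported in the neck and are $O(1/\tau)$. Then
\[
\int uP_{2k}u=\sum_{i=1}^2\int\chi_iu\,P_{2k}(\chi_iu)+O(\tau^{-1})\|u\|_{H^k}^2.
\]
So \eqref{eq:H} holds for large $\tau$. The neck is conformally flat.

The cylinder has $Q=0$. By \eqref{eq:law}, the total $Q$-curvatures of $\widetilde g_i$ and $g_i$ differ by the integral of $-P_{n,g_i}\log\varrho$ over $M_i\setminus\{o_i\}$. Since $P_n$ is self-adjoint and annihilates constants, this integral is a flux through a small Euclidean sphere, and depends only on $n$. Thus $\kappa$ is additive up to a dimensional constant. The sum of two round spheres is conformally round, so this constant is $-1$.

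Finally, $C_c^\infty(M_i\setminus\{o_i\})$ is dense in $H^{n/2}(M_i)$. Hence it contains a negative subspace for $P_{n,g_i}$ of maximal dimension. For large $\tau$, these two subspaces are carried to the connected sum with disjoint supports.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sums}]
The standard product $\Sp^1\times\Sp^{n-1}$ is locally conformally flat and has $\kappa=0$. By polar coordinates in $\R^n$, its operator $P_{2k}$ has eigenvalues
\[
\prod_{i=0}^{k-1}\Bigl(\omega^2+\bigl(\ell+\tfrac n2-k+2i\bigr)^2\Bigr),
\]
where $\omega$ is a frequency on $\Sp^1$ and $\ell\ge0$. So it satisfies \eqref{eq:H}.

Choose an integer $a\ge\max\{\nu,\kappa_0+\nu\}$, and let $b$ be the integer with $a\le\kappa_0-1+b<a+1$. Then $b\ge\nu$, and $\kappa_1=1+(\kappa_0-1+b)/a$ lies in $[2,3)$. Take $a$ copies of the example in Theorem~\ref{thm:main} with $\kappa=\kappa_1$, which is conformally flat on an open set, and $b$ copies of $\Sp^1\times\Sp^{n-1}$. By Lemma~\ref{lem:sum}, their connected sum satisfies \eqref{eq:H} and
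\[
\kappa=1+a(\kappa_1-1)-b=\kappa_0,\qquad\operatorname{ind}\ge5a\ge\nu,\qquad b_1=b\ge\nu.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:six}]
We follow the calculation in \cite[Sections~2--3]{GLW}, now in dimension six. For $g=g_1\oplus g_2$ on $\Sp^2(1)\times\Sp^4(r)$, we have $\Ric=g_1\oplus3r\,g_2$ and $J=(1+6r)/5$. The Schouten and Bach tensors are
\[
A=a\,g_1\oplus b\,g_2,\qquad B=(a^2-b^2)\bigl(4g_1\oplus(-2g_2)\bigr),
\qquad a=\frac{2-3r}{10},\quad b=\frac{9r-1}{20}.
\]
For parallel curvature and $n=6$, the formulas of Chen and Hou \cite[(1-1)--(1-2)]{CH} reduce to
\begin{gather*}
P_6=-\Delta^3+2\Delta\,T_2^{ij}\nabla_i\nabla_j-2J\Delta^2+T_4^{ij}\nabla_i\nabla_j,
\qquad Q^{(6)}=48\sigma_3(A)+8\ip BA,\\
T_2=4Jg-8A,\qquad T_4=8(|A|^2-J^2)g+32JA-48A^2-8B.
\end{gather*}
Also $Q^{(4)}=3J^2-2|A|^2$. Substitution gives
\[
Q^{(4)}=\frac3{50}(39r-1)(r+1),\qquad
Q^{(6)}=\frac{12}{25}(1-7r+33r^2-9r^3),\qquad
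\kappa=\frac{Q^{(6)}}{12r^2}.
\]
Both curvatures are positive for $r=1/30$ and $r=1/10$, where $\kappa=7227/250$ and $\kappa=621/250$, respectively. Positive scalar curvature and $Q^{(4)}>0$ imply $P_4>0$ \cite[Proposition~2.3]{GM}. So \eqref{eq:H} holds.

On a product of harmonics with Laplace eigenvalues $\lambda$ and $\mu$ on the two factors, $P_6$ acts by
\[
\begin{aligned}
\Lambda_r(\lambda,\mu)={}&(\lambda+\mu)^3+(12r-2)\lambda^2+12r\lambda\mu+2\mu^2\\
&+\frac{36-168r+396r^2}{25}\,\lambda-\frac{14-132r+54r^2}{25}\,\mu.
\end{aligned}
\]
For a first harmonic on $\Sp^4(r)$, this gives
\[
\Lambda_r(0,4r)=\frac{4r}{25}(346r^2+332r-14),
\]
which is negative for $r=1/30$ and positive for $r=1/10$.

Let $r=1/10$. Since $\Lambda_r(0,\mu)/\mu$ is increasing, $\Lambda_r(0,\mu)>0$ for all $\mu\ge4r$. If $\lambda\ge2$, then the coefficient of $\lambda$ is positive, and
\[
\Lambda_r(\lambda,\mu)>\lambda^2(\lambda-2)+(3\lambda^2-1)\mu\ge0.
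\]
Thus $P_6$ is positive on every nonconstant mode.
\end{proof}

\end{document}
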